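# A SHORT PROOF OF THE FINITE-SAMPLE BOUNDS FOR PREDICTIVE INFERENCE POST MODEL SELECTION

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the main results of Leeb (2009) on prediction after model selection in Gaussian regression with random design. These results say that a variant of generalized cross-validation accurately estimates both the conditional mean-squared error of a least-squares predictor and the conditional distribution of its error, with probability exponentially close to one and uniformly in all unknown parameters. We derive both statements from one tail bound for conditional expectations of a chi-square variable, together with the Gaussian tail bound and Pinsker's inequality. Every bound is obtained with the original constants or better ones. In the total variation bound, an additive term $1/\sqrt n$ and a restriction on the size of the deviation are removed.

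## 1. Introduction.

1.1. *Motivation and summary.* This note concerns prediction with a linear model that is chosen and fitted using one and the same sample. For Gaussian data, Leeb [8] constructed a prediction interval that is nearly valid and nearly as short as possible, conditional on that sample. His guarantee applies even if the selected model has a number of parameters comparable to the sample size $n$, and even if there are exponentially many candidates. It rests on two exponential inequalities, Theorems 3.1 and 4.1 of [8], whose proofs occupy four appendices and use nine lemmas, along with two further lemmas from [7].

We show that much less is needed. Fix a model with $d$ residual degrees of freedom. Given the training sample, its prediction error has a distribution $N(\nu,\delta^2)$, which is estimated by $N(0,\hat\delta^2)$. The estimate has a scale error and a translation error,

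$$
S=\log(\hat\delta/\delta)\qquad\text{and}\qquad T=\nu/\delta. \tag{1}
$$

The translation error is exactly $N(0,1/n)$. The ratio $\hat\delta^2/\delta^2$ is a product of two factors, each of which is a conditional expectation of a normalized chi-square variable with at least $d$ degrees of freedom. By Jensen's inequality, each factor obeys the Chernoff bound of the chi-square variable itself. Hence $S$ and $T$ are both small with high probability, and each of the two theorems follows from this by one deterministic inequality.

1.2. *The proof in broader context.* The setting, the estimators and the general plan (exact distributions, then tail bounds, then a union bound over models) are those of [8], which builds on Breiman and Freedman [1] and on [7]. Leeb and Senitschnig [9] treat block shrinkage estimators in the same spirit. We know of no proof of the two theorems other than the original one. Ours differs from it in three places.

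(i) In [8], the exact distributions are found with random orthogonal matrices, a spectral analysis of the uncentered second-moment matrix and partitioned inverses (Lemmas A.1–A.3 there). We center the data and compute the distribution of a single slope coefficient. Rotational symmetry does the rest.

(ii) In [8], the quantities $\delta^2$, $\hat\delta^2$ and $\nu^2+\delta^2$ each get their own concentration inequality, and the first of these requires a Chernoff bound for the $F$ distribution and inequalities for its two-parameter rate function (Lemmas B.2–B.5 there). We need only the moment generating function of the chi-square distribution. Since the ratio $\nu/\delta$ is exactly normal, its numerator and denominator never have to be bounded separately.

(iii) In [8], total variation distances between normal distributions are evaluated exactly and then bounded by calculus (Lemmas B.1 and D.1 there). We apply Pinsker's inequality, listing first the distribution with the smaller variance.

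The individual tools are known. That Gaussian regression coefficients have a multivariate $t$ distribution is classical (see Kshirsagar [6]), and our formula for one coefficient is that of Frisch and Waugh [5]. Combining Jensen's inequality with the independence of beta and gamma variables is a device used by Dümbgen and Wellner [4] to prove a tail bound that goes back to Dümbgen [3]. Pinsker's inequality is a standard way of comparing normal distributions (see, e.g., [2]). The chi-square bound and the elementary inequality in the proof of our Lemma B.1 also occur in [8]. Our contribution is the combination of these tools into a short argument. No result of [1], [7] or [8] is assumed.

1.3. *Outline of the paper.* Section 2 introduces the model and states the exact distributions. Section 3 treats model selection, Section 4 treats predictive inference, and Section 5 contains two remarks. The proofs are in the appendices. Statements in Sections 2–4 carry the numbers of their counterparts in [8].

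## 2. Assumptions and quantities of interest.

As in [8], the data come from

$$
y=\sum_{j=1}^\infty x_j\beta_j+u, \tag{2}
$$

where $x_1=1$, where $u,x_2,x_3,\dots$ are jointly nondegenerate Gaussian with arbitrary means and covariances, and where the series converges in $L_2$. The training sample $(Y,X)$ consists of $n$ independent copies of $(y,x)$. A further independent copy $(y^{(f)},x^{(f)})$ represents the future observation.

A model $m$ is a set of $|m|<n-1$ regressors that contains the intercept. Put

$$
d=n-|m|\qquad\text{and}\qquad \sigma^2(m)=\operatorname{Var}[\,y\mid\text{the regressors in }m\,].
$$

Here, as in [8], $\sigma^2(m)>0$ (see Remark 5.1). Fitting $m$ by least squares gives a predictor $\hat y^{(f)}(m)$, a residual sum of squares $\operatorname{RSS}(m)$ and the variance estimator $\hat\sigma^2(m)=\operatorname{RSS}(m)/d$. The conditional distribution of $\hat y^{(f)}(m)-y^{(f)}$ given $(Y,X)$, and its second moment, are written as

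$$
\mathbb L(m)=N(\nu(m),\delta^2(m))\qquad\text{and}\qquad \rho^2(m)=\nu^2(m)+\delta^2(m).
$$

The estimators proposed in [8] are

$$
\hat\rho^2(m)=\hat\delta^2(m)=\frac{n}{d+1}\,\hat\sigma^2(m)\qquad\text{and}\qquad \hat{\mathbb L}(m)=N(0,\hat\delta^2(m)).
$$

Let $\mathcal M$ be a finite, nonrandom family of $\#\mathcal M$ models, and let $|\mathcal M|=\max_{m\in\mathcal M}|m|$. We write $\hat m$, $m_\rho$ and $m_\delta$ for measurable minimizers over $\mathcal M$ of $\hat\rho^2$, $\rho^2$ and $\delta^2$, respectively. All bounds below hold for every data-generating process as in (2), and none of them involves an unknown parameter.

When one model is under discussion, we drop the argument $m$. With $S$ and $T$ as in (1), we have

$$
e^{2S}=UV,\qquad\text{where}\qquad U=\frac{\hat\sigma^2}{\sigma^2}\quad\text{and}\quad V=\frac{n}{d+1}\,\frac{\sigma^2}{\delta^2}. \tag{3}
$$

Only the marginal distributions of $U$, $V$ and $T$ will be needed.

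PROPOSITION 2.1. *Fix a model $m$, and let $g\sim N(0,I_n)$. Then*

$$
U\sim\frac{\chi^2_d}{d},\qquad V\sim\frac{n}{d+1}\,\frac{g_1^2+\dots+g_{d+1}^2}{g_1^2+\dots+g_n^2},\qquad T\sim N(0,1/n).
$$

## 3. Evaluation and selection of models.

The first theorem bounds the relative error of the criterion $\hat\rho^2(m)$.

THEOREM 3.1. *For every model $m$ and every $\varepsilon>0$,*

$$
P\left(\left|\log\frac{\hat\rho^2(m)}{\rho^2(m)}\right|>\varepsilon\right)\le 5\exp\left[-\frac{n-|m|}{6}\,\frac{\varepsilon^2}{\varepsilon+6}\right].
$$

This implies Theorem 3.1 of [8], where the constants $5,6,6$ are $6,8,8$. A union bound carries the result over to the selected model.

COROLLARY 3.2. *For every $\varepsilon>0$,*

$$
P\left(\log\frac{\rho^2(\hat m)}{\rho^2(m_\rho)}>\varepsilon\right)\le 5\exp\left[\log\#\mathcal M-\frac{n-|\mathcal M|}{12}\,\frac{\varepsilon^2}{\varepsilon+12}\right] \tag{4}
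$$

*and*

$$
P\left(\max_{m\in\mathcal M}\left|\log\frac{\hat\rho^2(m)}{\rho^2(m)}\right|>\varepsilon\right)\le 5\exp\left[\log\#\mathcal M-\frac{n-|\mathcal M|}{6}\,\frac{\varepsilon^2}{\varepsilon+6}\right]. \tag{5}
$$

The corresponding constants in [8] are $6,16,16$ and $6,8,8$.

## 4. Predictive inference with the selected model.

The second theorem concerns the whole conditional distribution of the prediction error. We use the total variation distance $\|\mu_1-\mu_2\|_{\mathrm{TV}}=\sup_A|\mu_1(A)-\mu_2(A)|$.

THEOREM 4.1. *For every model $m$ and every $\varepsilon>0$,*

$$
P\left(\|\hat{\mathbb L}(m)-\mathbb L(m)\|_{\mathrm{TV}}>\varepsilon\right)\le 5\exp\left[-\frac{n-|m|}{2}\,\frac{\varepsilon^2}{\varepsilon+2}\right].
$$

This implies Theorem 4.1 of [8], which has the same exponent but has the threshold $1/\sqrt n+\varepsilon$, the leading constant $7$ and the restriction $\varepsilon\le\log 2$. The next two results improve on their counterparts in the same three ways. Abbreviate

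$$
B(\varepsilon)=\exp\left[\log\#\mathcal M-\frac{n-|\mathcal M|}{2}\,\frac{\varepsilon^2}{\varepsilon+2}\right].
$$

COROLLARY 4.2. *For every $\varepsilon>0$,*

$$
P\left(\max_{m\in\mathcal M}\|\hat{\mathbb L}(m)-\mathbb L(m)\|_{\mathrm{TV}}>\varepsilon\right)\le 5B(\varepsilon).
$$

For $0<\alpha<1$, let $q_\alpha$ be the $1-\alpha/2$ quantile of $N(0,1)$, and let $\mathcal I(\hat m)$ be the interval with endpoints $\hat y^{(f)}(\hat m)\pm q_\alpha\hat\delta(\hat m)$.

PROPOSITION 4.3. *For every $\varepsilon>0$, with probability at least $1-5B(\varepsilon)$,*

$$
\left|P\bigl(y^{(f)}\in\mathcal I(\hat m)\mid Y,X\bigr)-(1-\alpha)\right|\le\varepsilon.
$$

The benchmark for length is the infeasible interval $\hat y^{(f)}(m_\delta)-\nu(m_\delta)\pm q_\alpha\delta(m_\delta)$. The length of $\mathcal I(\hat m)$ relative to it is $\hat\delta(\hat m)/\delta(m_\delta)$, for which we obtain the same bound as [8].

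PROPOSITION 4.4. *For every $\varepsilon>0$,*

$$
P\left(\left|\log\frac{\hat\delta(\hat m)}{\delta(m_\delta)}\right|>\varepsilon\right)\le 4B(\varepsilon).
$$

## 5. Remarks.

REMARK 5.1 (*What is used about the data*). The proofs use only that, for each model separately, the response and the nonconstant regressors of that model are jointly nondegenerate Gaussian. The condition $\sigma^2(m)>0$ is automatic if $u$ is uncorrelated with the regressors. If $\sigma^2(m)$ were zero, the prediction would be exact and the ratio $\hat\rho^2(m)/\rho^2(m)$ would be $0/0$.

REMARK 5.2 (*Other selection procedures*). The bounds in (5) and Corollary 4.2 hold simultaneously over $\mathcal M$. Consequently, Proposition 4.3 remains true, with the same proof, for any rule that picks a member of $\mathcal M$ on the basis of the training sample.

## APPENDIX A: PROOF FOR SECTION 2

PROOF OF PROPOSITION 2.1. Let $z$ be the vector of the $p=|m|-1$ nonconstant regressors in $m$, so that $n-p=d+1$. Because an intercept is fitted, the residuals and the prediction error are unchanged by an invertible affine transformation of $z$, and also by subtracting an affine function of $z$ from $y$. Rescaling $y$ does not affect $U$, $V$ or $T$. Standardizing $z$ and replacing $y$ by $(y-E[y\mid z])/\sigma$, we may therefore assume that

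$$
(z',y)'\sim N(0,I_{p+1})\qquad\text{and}\qquad\sigma=1.
$$

Let $Z$ be the $n\times p$ matrix of observed values of $z$. Together with the intercept column, it has rank $p+1$ almost surely. Since $Y\sim N(0,I_n)$ is independent of $Z$, we have $\operatorname{RSS}\sim\chi^2_d$. This is the claim for $U$.

Let $b$ be the vector of fitted slopes, and let $\bar z$ and $\bar y$ be the sample means. The predictor is $\bar y+b'(z^{(f)}-\bar z)$, so

$$
\nu=\bar y-b'\bar z\qquad\text{and}\qquad\delta^2=1+\|b\|^2.
$$

The vector $b$ is a function of the centered observations, and these are independent of $(\bar z',\bar y)'\sim N(0,I_{p+1}/n)$. Given $b$, we thus have $\nu\sim N(0,\delta^2/n)$. This is the claim for $T$.

The claim for $V$ reads $V=1$ if $p=0$, so let $p\ge1$. Let $w$ be the residual vector from regressing the first column of $Z$ on the intercept and the other $p-1$ columns. Then $\|w\|^2\sim\chi^2_{d+1}$. Taking the inner product of the fitted regression equation with $w$ gives $w'Y=b_1\|w\|^2$, so $b_1\sim N(0,1/\|w\|^2)$ given $Z$. Hence $b_1$ has the same distribution as the first coordinate of the $p$-vector

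$$
\tilde b=\frac{(g_{d+2},\dots,g_n)'}{(g_1^2+\dots+g_{d+1}^2)^{1/2}}.
$$

The distribution of $\tilde b$ is orthogonally invariant. So is that of $b$, because replacing $Z$ by $ZO$, for a fixed orthogonal matrix $O$, preserves the distribution of $(Z,Y)$ and turns $b$ into $O'b$. Thus $a'b\sim b_1\sim\tilde b_1\sim a'\tilde b$ for every unit vector $a$. One-dimensional projections determine a distribution (Cramér–Wold), so $b\sim\tilde b$. Therefore

$$
\frac1{\delta^2}\sim\frac{1}{1+\|\tilde b\|^2}=\frac{g_1^2+\dots+g_{d+1}^2}{g_1^2+\dots+g_n^2}.\qquad\square
$$

## APPENDIX B: TAIL BOUNDS FOR SECTIONS 3 AND 4

Throughout the remaining appendices, put

$$
\psi(\varepsilon)=\frac12\,\frac{\varepsilon^2}{\varepsilon+2}.
$$

LEMMA B.1. *Let $Q\sim\chi^2_r/r$, and let $W=E[Q\mid\mathcal G]$ for some $\sigma$-field $\mathcal G$. Then $P(|\log W|>\varepsilon)\le2e^{-r\psi(\varepsilon)}$ for every $\varepsilon>0$.*

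PROOF. For $s=\pm\varepsilon$, set $\lambda=(r/2)(1-e^{-s})$. This number is less than $r/2$ and has the sign of $s$. By Jensen's inequality,

$$
Ee^{\lambda W}\le Ee^{\lambda Q}=(1-2\lambda/r)^{-r/2}=e^{rs/2}.
$$

Markov's inequality now gives

$$
P(\lambda W\ge\lambda e^s)\le\exp\left[-\frac r2\,(e^s-1-s)\right].
$$

The event on the left is $\{\log W\ge\varepsilon\}$ for $s=\varepsilon$, and it is $\{\log W\le-\varepsilon\}$ for $s=-\varepsilon$. In both cases $e^s-1-s\ge\varepsilon^2/(\varepsilon+2)$. For $s=\varepsilon$, the left-hand side is at least $\varepsilon^2/2$. For $s=-\varepsilon$, the inequality says that $e^{-\varepsilon}\ge(2-\varepsilon)/(2+\varepsilon)$, which is a rearrangement of $\tanh(\varepsilon/2)\le\varepsilon/2$. $\square$

LEMMA B.2. *For every model $m$ and every $\varepsilon>0$,*

$$
P(|S|>\varepsilon)\le4e^{-d\psi(\varepsilon)}\qquad\text{and}\qquad P(|T|>\varepsilon)\le e^{-d\psi(\varepsilon)}.
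$$

PROOF. By Proposition 2.1, Lemma B.1 applies to $U$ with $r=d$. It also applies to $V$ with $r=d+1$. Indeed, $\|g\|$ is independent of $g/\|g\|$ and $E\|g\|^2=n$, so

$$
E\left[\frac{g_1^2+\dots+g_{d+1}^2}{d+1}\;\middle|\;\frac{g}{\|g\|}\right]=\frac{n}{d+1}\,\frac{g_1^2+\dots+g_{d+1}^2}{\|g\|^2}\sim V.
$$

By (3), $|S|>\varepsilon$ forces $|\log U|>\varepsilon$ or $|\log V|>\varepsilon$. The first bound follows.

The standard normal density satisfies $\phi(a+x)\le e^{-a^2/2}\phi(x)$ for $a,x\ge0$. Integrating over $x\ge0$ with $a=\sqrt n\,\varepsilon$ gives $P(|T|>\varepsilon)\le e^{-n\varepsilon^2/2}\le e^{-d\psi(\varepsilon)}$. $\square$

## APPENDIX C: PROOFS FOR SECTION 3

PROOF OF THEOREM 3.1. We have $\hat\rho^2=\hat\delta^2$ and $\rho^2=\delta^2(1+T^2)$. Also, $\log(1+t^2)\le|t|$, because the left-hand side vanishes at zero and its derivative is bounded by one in absolute value. Hence

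$$
\left|\log\frac{\hat\rho^2}{\rho^2}\right|=\bigl|2S-\log(1+T^2)\bigr|\le3\max(|S|,|T|).
$$

By Lemma B.2, the right-hand side exceeds $\varepsilon$ with probability at most $5e^{-d\psi(\varepsilon/3)}$. Finally, $\psi(\varepsilon/3)=\varepsilon^2/(6(\varepsilon+6))$. $\square$

PROOF OF COROLLARY 3.2. Summing the bound of Theorem 3.1 over $\mathcal M$ gives (5). If the maximum in (5) is at most $\varepsilon/2$, then

$$
\rho^2(\hat m)\le e^{\varepsilon/2}\hat\rho^2(\hat m)\le e^{\varepsilon/2}\hat\rho^2(m_\rho)\le e^{\varepsilon}\rho^2(m_\rho).
$$

So (4) follows from (5) applied with $\varepsilon/2$. $\square$

## APPENDIX D: PROOFS FOR SECTION 4

We use Pinsker's inequality ([10], Lemma 2.5): for probability measures $\mu_1\ll\mu_2$,

$$
\|\mu_1-\mu_2\|_{\mathrm{TV}}^2\le\tfrac12K(\mu_1,\mu_2),\qquad\text{where}\quad K(\mu_1,\mu_2)=\int\log\frac{d\mu_1}{d\mu_2}\,d\mu_1.
$$

PROOF OF THEOREM 4.1. Label $\hat{\mathbb L}$ and $\mathbb L$ as $\mu_1$ and $\mu_2$ so that their variances satisfy $s_1^2\le s_2^2$. Then $s_1^2/s_2^2=e^{-2|S|}$ and $s_2^2\ge\delta^2$, and the two means differ by $|\nu|$. Integrating the log-likelihood ratio of two normal densities, and using $e^{-t}-1+t\le t^2/2$ for $t\ge0$, we get

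$$
K(\mu_1,\mu_2)=\frac12\left(e^{-2|S|}-1+2|S|\right)+\frac{\nu^2}{2s_2^2}\le S^2+\frac{T^2}{2}.
$$

By Pinsker's inequality,

$$
\|\hat{\mathbb L}-\mathbb L\|_{\mathrm{TV}}\le\left(\frac{S^2}{2}+\frac{T^2}{4}\right)^{1/2}\le\max(|S|,|T|).
$$

By Lemma B.2, the right-hand side exceeds $\varepsilon$ with probability at most $5e^{-d\psi(\varepsilon)}$. $\square$

PROOF OF COROLLARY 4.2. Sum the bound of Theorem 4.1 over $\mathcal M$. $\square$

PROOF OF PROPOSITION 4.3. Since $\hat m$ is a function of the training sample, the conditional coverage probability is the mass that $\mathbb L(\hat m)$ gives to $[-q_\alpha\hat\delta(\hat m),\,q_\alpha\hat\delta(\hat m)]$. The measure $\hat{\mathbb L}(\hat m)$ gives this interval mass $1-\alpha$. Now apply Corollary 4.2. $\square$

PROOF OF PROPOSITION 4.4. By Lemma B.2 and a union bound, with probability at least $1-4B(\varepsilon)$,

$$
e^{-\varepsilon}\delta(m)\le\hat\delta(m)\le e^{\varepsilon}\delta(m)\qquad\text{for all }m\in\mathcal M.
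$$

Taking the minimum over $m$ in each of the three terms gives $e^{-\varepsilon}\delta(m_\delta)\le\hat\delta(\hat m)\le e^{\varepsilon}\delta(m_\delta)$. $\square$
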